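\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\om}{\pmb{\omega}}
\newcommand{\sg}{\pmb{\sigma}}
\newcommand{\ld}{\lambda}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Discrete Sturm-Liouville problems]{Discrete Sturm-Liouville problems: singularity of the $n$-th eigenvalue from the law of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Ren and Zhu which describes how the $n$-th eigenvalue of a self-adjoint discrete Sturm-Liouville problem, of arbitrary dimension, jumps when the boundary condition varies. The problem is written as a Hermitian matrix pencil with a diagonal block $M$ that does not contain the spectral parameter. Let $r^+(M)$ be the number of positive eigenvalues of $M$. Sylvester's law of inertia shows that the eigenvalue with label $j+r^+(M)$ is a continuous function of the problem with values in $[-\infty,+\infty]$, and the whole theorem is read off from this fact. The argument needs no positivity of the leading coefficient and covers the Atkinson type. It also gives the singularity on the equations without the non-degeneracy assumption of Ren and Zhu.
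\end{abstract}

\maketitle

\noindent{\it Keywords}: Discrete Sturm-Liouville problem; the $n$-th eigenvalue; singularity; inertia; Atkinson type.

\noindent 2020 {\it Mathematics Subject Classification}: 39A12, 34B24, 15A22.

\section{Introduction}

The oscillations of finitely many masses on a light string are a classical source of discrete Sturm-Liouville problems \cite{Atkinson}, and this model already shows the phenomenon studied here. Join the first mass, with displacement $y_1$, to a massless end, with displacement $y_0$, by a segment of stiffness $c>0$. Hold the end by a spring of stiffness $s\in\mathbb{R}$. The energy $c|y_1-y_0|^2+s|y_0|^2$ is stationary in $y_0$ at $y_0=cy_1/(s+c)$, where it equals
\[
\Big(c-\frac{c^2}{s+c}\Big)|y_1|^2 .
\]
So one eigenvalue escapes to $-\infty$ as $s+c\to0^+$, and one escapes to $+\infty$ as $s+c\to0^-$. The jump is decided by the sign of the energy on the massless coordinate. Our proof is the matrix form of this remark.

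Let $d\ge1$ and $N\ge2$. We consider the equation
\begin{equation}\label{eq}
-\nabla(P_i\Delta y_i)+Q_iy_i=\ld W_iy_i,\qquad 1\le i\le N,
\end{equation}
for $y_0,\dots,y_{N+1}\in\C^d$, where $\Delta y_i=y_{i+1}-y_i$ and $\nabla y_i=y_i-y_{i-1}$, with the boundary condition
\begin{equation}\label{bc}
A\begin{pmatrix}-y_0\\ y_N\end{pmatrix}+B\begin{pmatrix}P_0\Delta y_0\\ P_N\Delta y_N\end{pmatrix}=0 .
\end{equation}
The $d\times d$ coefficients are Hermitian, $P_0,\dots,P_N$ are invertible, and $W_1,\dots,W_N$ are positive definite. The $2d\times2d$ matrices $A,B$ satisfy
\begin{equation}\label{sa}
\rank(A,B)=2d,\qquad AB^*=BA^* .
\end{equation}
There are finitely many eigenvalues $\ld_1\le\ld_2\le\cdots$, each repeated according to the dimension of its eigenspace. Their number varies with the problem, and $\ld_n$ is not a continuous function.

For differential equations, the discontinuities of $\ld_n$ were determined by Kong, Wu and Zettl \cite{KWZ} when $d=1$, and by Hu, Liu, Wu and Zhu \cite{HLWZ} in higher dimension. For \eqref{eq}--\eqref{bc} they were determined by Zhu and Shi \cite{ZS} when $d=1$, and by Ren and Zhu \cite{RZ,RZ2} for all $d$. The main result of Ren and Zhu \cite[Theorem 4.4]{RZ} concerns a fixed equation. It attaches a Hermitian matrix $S_K^D$ to the boundary condition, and says that the changes in the inertia of $S_K^D$ count the eigenvalues escaping to $-\infty$ and to $+\infty$. They obtain analogues for a fixed non-degenerate boundary condition and for the Atkinson type \cite[Theorems 4.9 and 5.9]{RZ}.

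The aim of this paper is a simpler proof of that main result, which is Theorem \ref{main} below. The proof of Ren and Zhu is the only earlier one known to us. It constructs continuous eigenvalue branches, differentiates them, finds the limits along monotone paths, and extends these limits by a connectedness argument. We instead express the number of eigenvalues below $\ld$ through the inertia of one Hermitian matrix which depends continuously on the problem, also at the singular points. It follows that the jumps are only a shift of labels (Theorem \ref{shift}). The two analogues come from the same statement, and the non-degeneracy assumption is not needed.

The tools are classical. Lemma \ref{inertia} is Haynsworth's inertia formula \cite{Hay} in its known version for a singular block, see \cite{Mad} and \cite[Appendix A]{BCCM}; we include the proof. Locating eigenvalues of a Hermitian pencil by inertia is standard, see for example \cite{NN}. For differential equations, Hu, Liu, Wu and Zhu \cite{HLWZ2} use index forms and write the jump as a shift of labels by a Maslov index, setting $\ld_n=-\infty$ for $n\le0$. We use a two-sided version of their convention. Related counting formulas for extensions of a densely defined semibounded operator are given in \cite{BCLS}. The matrices $S^D_K$, $T(\om)$ and $S_K^A$ below are due to Ren and Zhu, but none of their lemmas is assumed.

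Section 2 describes the space of problems and puts a problem in matrix form. In Section 3, the eigenvalues are counted and the continuity of the relabelled eigenvalues is proved. Section 4 treats the singularity on the boundary conditions (Subsection 4.1) and on the equations (Subsection 4.2). Section 5 deals with the Atkinson type, and Section 6 compares the two approaches.

\bigskip
\noindent\textbf{Notation.}
$\mathcal H_n$ is the set of $n\times n$ Hermitian matrices, and $\sharp$ denotes cardinality. For a Hermitian matrix or form $X$, the numbers $r^+(X)$, $r^-(X)$ and $r^0(X)$ are its positive index, negative index and nullity. For any matrix, $r^0(X)=\dim\ker X$. Recall that $r^+$ and $r^-$ do not decrease under small Hermitian perturbations. A vector $v\in\C^{2d}$ is split as $(v_1,v_2)$ with $v_1,v_2\in\C^d$, and accordingly $A=(A_1,A_2)$, $B=(B_1,B_2)$. For a problem with exactly $m$ eigenvalues we set
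\begin{equation}\label{conv}
\ld_n=-\infty\quad(n\le0),\qquad \ld_n=+\infty\quad(n>m).
\end{equation}
A point of a space of problems is \emph{singular} if some $\ld_n$ is discontinuous there. The singular sets found below do not depend on the convention \eqref{conv}. Indeed, we show that $\ld_1\to-\infty$ along a path to each singular point, while near every other point the number of eigenvalues is constant.

\section{Space of problems and their matrix form}

Let $\Omega_N^\C$ be the set of equations $\om=(\{P_i^{-1}\},\{Q_i\},\{W_i\})$, with the topology of the matrix entries. Let $\mathcal B^\C$ be the space of boundary conditions $\A=[A\,|\,B]$, that is, of pairs satisfying \eqref{sa} modulo left multiplication by invertible matrices.

For $K\subset\{1,\dots,2d\}$, let $F=\diag(F_1,F_2)$ be the orthogonal projection of $\C^{2d}$ onto the coordinates in $K$, and put $E=\diag(E_1,E_2)=I-F$. Let $\mathcal O_K^\C$ consist of the boundary conditions represented by
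\begin{equation}\label{chart}
A=SE-F,\qquad B=SF+E,\qquad S=\begin{pmatrix}S_1&S_2\\ S_2^*&S_3\end{pmatrix}\in\mathcal H_{2d}.
\end{equation}
The sets $\mathcal O_K^\C$ form an open cover of $\mathcal B^\C$, and $\A\mapsto S$ is a homeomorphism of $\mathcal O_K^\C$ onto $\mathcal H_{2d}$ \cite[Theorem 2.1]{HLWZ}. This is the usual atlas of the Lagrangian Grassmannian, in which the theorems of \cite{RZ} are stated. It is the only result that we quote. From now on we work in a chart $\mathcal O_K^\C$ with the representative \eqref{chart}.

Since $P_0$ and $P_N$ are invertible, we may replace the unknowns $y_0,\dots,y_{N+1}$ by
\[
y=(y_1,\dots,y_N)\in\C^{Nd},\qquad v=(P_0\Delta y_0,\,P_N\Delta y_N)\in\C^{2d}.
\]
Put $W=\diag(W_1,\dots,W_N)$ and $\Gamma y=(-y_1,y_N)$, and define $L\in\mathcal H_{Nd}$ by
\[
y^*Ly=\sum_{i=1}^{N-1}(\Delta y_i)^*P_i\Delta y_i+\sum_{i=1}^Ny_i^*Q_iy_i .
\]
The left sides of \eqref{eq} form the vector $Ly+(v_1,0,\dots,0,-v_2)=Ly-\Gamma^*v$. Also $(-y_0,y_N)=\Gamma y+Gv$, where $G=\diag(P_0^{-1},0)$. Hence \eqref{eq}--\eqref{bc} is the system
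\begin{equation}\label{sys}
(L-\ld W)y=\Gamma^*v,\qquad A\Gamma y+Dv=0,\qquad\text{where } D=AG+B .
\end{equation}
Here $D=(A_1P_0^{-1}+B_1,B_2)$. In the rest of this section and in Section 3, the data $\p=(L,W,G,S)$ of \eqref{sys} may be any Hermitian matrices with $W$ positive definite.

We now make the second equation of \eqref{sys} Hermitian by adding unknowns. For $w=(z,q)\in\C^{2d}\times\ran E$, define
\begin{equation}\label{M}
v=\Pi w=Fz+q,\qquad Mw=(Sz+q-FGv,\ Ez-EGv).
\end{equation}
Then $\Pi^*f=(Ff,Ef)$, and $M=M(\p)$ is Hermitian because
\begin{equation}\label{Mform}
w^*Mw=z^*Sz+2\re(q^*z)-v^*Gv .
\end{equation}

\begin{lemma}\label{key}
For each $f\in\C^{2d}$, the map $w\mapsto v=\Pi w$ is a bijection from the solutions of $Mw=\Pi^*f$ onto the solutions of $Af+Dv=0$. In particular, $r^0(M)=r^0(D)$.
\end{lemma}

\begin{proof}
Fix $v$ and put $u=f+Gv$. When $\Pi w=v$, the equation $Mw=\Pi^*f$ reads $Sz+q=Fu$, $Ez=Eu$. Exactly one $w$ satisfies $\Pi w=v$ and $Ez=Eu$, namely $z=Eu+Fv$, $q=Ev$. For this $w$, \eqref{chart} gives $Sz+q-Fu=Au+Bv=Af+Dv$.
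\end{proof}

Taking $f=\Gamma y$, we see that the solution space of \eqref{sys} is isomorphic to the kernel of
\begin{equation}\label{H}
H(\ld)=\begin{pmatrix}L-\ld W&-\Gamma^*\Pi\\ -\Pi^*\Gamma&M\end{pmatrix}.
\end{equation}
Moreover,
\begin{equation}\label{nd}
\ker(\Gamma^*\Pi)\cap\ker M=\{0\}.
\end{equation}
Indeed, $\Gamma^*$ is injective since $N\ge2$, and $\Pi$ is injective on $\ker M$ by Lemma \ref{key}.

\section{Properties of eigenvalues}

\subsection{The number of eigenvalues}
We begin with the inertia formula.

\begin{lemma}\label{inertia}
Let $Z=\begin{pmatrix}X&C^*\\ C&Y\end{pmatrix}$ be Hermitian. Put $\nu=\dim(\ker C^*\cap\ker Y)$ and $k=r^0(Y)-\nu$. Let $V$ be the space of those $\xi$ for which $C\xi+Y\eta=0$ has a solution $\eta$, and define the \emph{reduced form} on $V$ by
\[
h[\xi]=\xi^*(X\xi+C^*\eta).
\]
Then $h$ is a Hermitian form independent of the choice of $\eta$, the space $V$ has codimension $k$, and
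\[
r^\pm(Z)=r^\pm(h)+r^\pm(Y)+k,\qquad r^0(Z)=r^0(h)+\nu .
\]
\end{lemma}

\begin{proof}
The vectors $(0,\eta)$ with $\eta\in\ker C^*\cap\ker Y$ lie in $\ker Z$. Splitting them off, we may assume $\nu=0$. In a suitable orthonormal basis, $Y=\diag(Y_1,0_k)$ with $Y_1$ invertible. Write $\eta=(\eta_1,\eta_0)$ and $C\xi=(C_1\xi,C_0\xi)$ accordingly. Since $\nu=0$, the matrix $C_0$ has a right inverse $J$. Thus $V=\ker C_0$ has codimension $k$, and $h[\xi]=\xi^*X'\xi$ on $V$, where $X'=X-C_1^*Y_1^{-1}C_1$.

Write an arbitrary $\xi$ as $\xi'+Jb$ with $\xi'\in V$ and $b\in\C^k$, and put
\[
\eta_1'=\eta_1+Y_1^{-1}C_1\xi,\qquad \eta_0'=\eta_0+J^*X'(\xi'+\tfrac12Jb).
\]
In the coordinates $(\xi',b,\eta_1',\eta_0')$, the form of $Z$ is
\[
h[\xi']+(\eta_1')^*Y_1\eta_1'+2\re(b^*\eta_0').
\]
The last term has $k$ positive and $k$ negative squares. Sylvester's law of inertia completes the proof.
\end{proof}

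\begin{lemma}\label{count}
The system \eqref{sys} has exactly $Nd-r^0(D)$ eigenvalues, and they are real. For $\ld\in\mathbb R$, let $n_<(\ld)$ and $n_\le(\ld)$ be the numbers of eigenvalues in $(-\infty,\ld)$ and $(-\infty,\ld]$. If $\ell$ is the order of $M$, then
\begin{equation}\label{counting}
r^-(H(\ld))=\ell+n_<(\ld)-r^+(M),\qquad r^+(H(\ld))=Nd-n_\le(\ld)+r^+(M).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\ne(y,w)\in\ker H(\ld)$. Then $y\neq0$ by \eqref{nd}. The imaginary part of the form of $H(\ld)$ at $(y,w)$ is $-(\operatorname{Im}\ld)\,y^*Wy$, so $\ld$ is real.

For real $\ld$, apply Lemma \ref{inertia} to \eqref{H}. By \eqref{nd}, $\nu=0$. The space $V$ does not depend on $\ld$ and has dimension $m=Nd-r^0(M)=Nd-r^0(D)$. The reduced form is $h_0[y]-\ld y^*Wy$, with $h_0$ independent of $\ld$. As $W$ is positive definite, there are coordinates $c_n$ on $V$ in which this form is $\sum_{n=1}^m(\mu_n-\ld)|c_n|^2$. Hence $r^0(H(\ld))=\sharp\{n:\mu_n=\ld\}$, so the $\mu_n$ are the eigenvalues with their multiplicities. Also
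\[
r^-(H(\ld))=n_<(\ld)+r^-(M)+r^0(M),\qquad r^+(H(\ld))=m-n_\le(\ld)+r^+(M)+r^0(M),
\]
which is \eqref{counting}.
\end{proof}

\begin{remark}
The number of eigenvalues of \eqref{eq}--\eqref{bc} was found by Shi and Chen \cite{SC}. In \cite{RZ}, multiplicity is also measured by the order of a zero of the characteristic determinant. The two notions agree, as can be seen here directly. The substitution in Lemma \ref{inertia} has a determinant independent of $\ld$, so $\det H(\ld)$ is a nonzero constant times $\prod(\mu_n-\ld)$. On the other hand, the characteristic determinant arises from $H(\ld)$ by eliminating $Ez$ and then $y_2,\dots,y_{N+1}$, with the constant pivots $I$ and $-P_1,\dots,-P_N$.
\end{remark}

\subsection{Continuity of the relabelled eigenvalues}

\begin{theorem}\label{shift}
For every $j\in\mathbb Z$, the function $\Lambda_j(\p)=\ld_{j+r^+(M(\p))}(\p)$ is continuous in $\p$, with values in $[-\infty,+\infty]$.
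\end{theorem}

\begin{proof}
Let $\ld\in\mathbb R$. With the convention \eqref{conv}, for every integer $n$ we have $\ld_n<\ld$ if and only if $n_<(\ld)\ge n$, and $\ld_n>\ld$ if and only if $n_\le(\ld)<n$. So \eqref{counting} gives
\[
\Lambda_j<\ld\iff r^-(H(\ld))\ge \ell+j,\qquad \Lambda_j>\ld\iff r^+(H(\ld))>Nd-j .
\]
The matrix $H(\ld)$ depends continuously on $\p$, so both conditions are open in $\p$.
\end{proof}

\begin{corol}\label{limit}
{\rm(1)} If $\p\to\p_0$ through data with $r^+(M(\p))=r^+(M(\p_0))+k$, then $\ld_n(\p)\to\ld_{n-k}(\p_0)$ for every $n\in\mathbb Z$.

{\rm(2)} On any set of data where $r^0(D)$ is constant, every $\ld_n$ is continuous.
\end{corol}

\begin{proof}
For (1), take $j=n-k-r^+(M(\p_0))$ in Theorem \ref{shift}. In (2), the numbers $r^+(M)$ and $r^-(M)$ have a constant sum, and neither decreases under small perturbations. Hence they are locally constant, and (1) applies with $k=0$.
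\end{proof}

\section{Singularity of the $n$-th eigenvalue}

It remains to compute $r^+(M)$ up to an additive constant. This is done by applying Lemma \ref{inertia} to $M$ itself.

\subsection{Singularity on the boundary conditions}
Fix $\om\in\Omega_N^\C$. For $\A\in\mathcal O_K^\C$, define a form on $\ran(EG+F)$ by
\begin{equation}\label{SDform}
S_K^D(\A)[z]=z^*Sz+z^*(E-FG)v,\qquad z=(EG+F)v .
\end{equation}

\begin{lemma}\label{SD}
$S_K^D(\A)$ is a well-defined Hermitian form, $r^0(S_K^D(\A))=r^0(D)$, and $r^+(M)-r^+(S_K^D(\A))$ does not depend on $\A\in\mathcal O_K^\C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{inertia} to $M$ with $\xi=z$ and $\eta=q$. By \eqref{M}, the block $Yq=-EGq$ does not depend on $\A$. Also $C^*q=q-FGq$ satisfies $EC^*q=q$, so $\nu=0$. The equation $C\xi+Y\eta=0$ is $Ez=EGv$ with $v=Fz+q$. Its solutions are $z=(EG+F)v$, $q=Ev$, with $v\in\C^{2d}$ arbitrary. Thus the reduced form $z^*(Sz+q-FGv)$ is \eqref{SDform}. Finally, $r^0(M)=r^0(D)$ by Lemma \ref{key}.
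\end{proof}

Ren and Zhu assume here that $P_0$ is positive definite. Then $E_1P_0^{-1}+F_1$ is invertible, since a vector $x$ in its kernel satisfies $x=E_1x$ and $x^*P_0^{-1}x=0$. Let $E_0$ be the matrix formed by the nonzero columns of $F_2$. Whenever $E_1P_0^{-1}+F_1$ is invertible, the vectors in \eqref{SDform} are $z=(z_1,E_0\zeta)$ with $z_1$ and $\zeta$ arbitrary, and $v_1=(E_1P_0^{-1}+F_1)^{-1}z_1$. Since $E_2E_0=0$, the matrix of \eqref{SDform} in the coordinates $(z_1,\zeta)$ is
\begin{equation}\label{SDmatrix}
\begin{pmatrix}S_1+(E_1-F_1P_0^{-1})(E_1P_0^{-1}+F_1)^{-1}&S_2E_0\\ E_0^*S_2^*&E_0^*S_3E_0\end{pmatrix},
\end{equation}
where the second row and column are absent if $F_2=0$. This is exactly the matrix $S_K^D(\A)$ of \cite{RZ}. As in \cite{RZ}, define the layers and the areas
\begin{align*}
\mathcal B_k&=\{\A\in\mathcal B^\C: r^0(D)=k\},\qquad 0\le k\le 2d,\\
\mathcal B_K^{(r^0,r^+,r^-)}&=\{\A\in\mathcal O_K^\C: r^0(S_K^D(\A))=r^0,\ r^\pm(S_K^D(\A))=r^\pm\},
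\end{align*}
where $r^0+r^++r^-=\rank(EG+F)$. The next theorem is \cite[Theorem 4.4]{RZ}, with no sign condition on $P_0$.

\begin{theorem}\label{main}
Fix $\om\in\Omega_N^\C$.

{\rm(1)} For $0\le k\le2d$ and $1\le n\le Nd-k$, the restriction of $\ld_n$ to $\mathcal B_k$ is finite and continuous.

{\rm(2)} Let $\A\in\mathcal B_K^{(r_1^0,r_1^+,r_1^-)}$, $r^0<r_1^0$ and $r^\pm\ge r_1^\pm$. As $\B\to\A$ within $\mathcal B_K^{(r^0,r^+,r^-)}$,
\[
\ld_n(\B)\longrightarrow
\begin{cases}
-\infty,&1\le n\le r^+-r_1^+,\\
\ld_{n-(r^+-r_1^+)}(\A),&r^+-r_1^+<n\le Nd-r^0-(r^--r_1^-),\\
+\infty,&Nd-r^0-(r^--r_1^-)<n\le Nd-r^0.
\end{cases}
\]

{\rm(3)} The singular set in $\mathcal B^\C$ is $\bigcup_{1\le k\le2d}\mathcal B_k$.
\end{theorem}

\begin{proof}
(1) follows from Lemma \ref{count} and Corollary \ref{limit} (2), applied in each chart.

(2) By Lemma \ref{SD}, the value of $r^+(M)$ at $\B$ exceeds its value at $\A$ by $r^+-r_1^+$. Corollary \ref{limit} (1) gives $\ld_n(\B)\to\ld_{n-(r^+-r_1^+)}(\A)$ for all $n$. There are $Nd-r_1^0$ eigenvalues at $\A$. By \eqref{conv}, the limit is $-\infty$ exactly when $n\le r^+-r_1^+$, and it is $+\infty$ exactly when
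\[
n>Nd-r_1^0+(r^+-r_1^+)=Nd-r^0-(r^--r_1^-).
\]

(3) The layer $\mathcal B_0$ is open, so by (1) it contains no singular point. Let $\A\in\mathcal B_k\cap\mathcal O_K^\C$ with $k\ge1$. Replacing $S$ by $S+tI$ adds $t|z|^2$ to \eqref{SDform}, which raises its positive index by $k$ for small $t>0$. By (2), $\ld_1\to-\infty$ as $t\to0^+$.
\end{proof}

\subsection{Singularity on the equations}
Fix any $\A\in\mathcal O_K^\C$. Let $V_\A$ be the space of those $x\in\C^d$ for which
\begin{equation}\label{solve}
B_1x=A_1\alpha+B_2\beta
\end{equation}
has a solution $\alpha,\beta\in\C^d$. For $\om\in\Omega_N^\C$, define
\begin{equation}\label{Tform}
T(\om)[x]=x^*P_0^{-1}x+x^*\alpha,\qquad x\in V_\A .
\end{equation}

\begin{lemma}\label{T}
$T(\om)$ is a well-defined Hermitian form, $r^0(D)=r^0(T(\om))+r^0(B_2)$, and $r^+(M)-r^-(T(\om))$ does not depend on $\om$.
\end{lemma}

\begin{proof}
Up to order, the coordinates of $w$ are those of $v_1$, $v_2$ and $Ez$. Apply Lemma \ref{inertia} to $M$ with $\xi=v_1$ and $\eta=(v_2,Ez)$. By \eqref{Mform}, only the block $X$ depends on $\om$. By Lemma \ref{key},
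\[
\nu=\dim\{v\in\ker D: v_1=0\}=r^0(B_2).
\]
The equation $C\xi+Y\eta=0$ says that $Mw=\Pi^*(f_1,0)$ for some $f_1\in\C^d$, and the reduced form is then $v_1^*f_1$. By Lemma \ref{key}, this equation amounts to
\[
A_1(f_1+P_0^{-1}v_1)+B_1v_1+B_2v_2=0 .
\]
This is \eqref{solve} with $x=v_1$, $\alpha=-f_1-P_0^{-1}v_1$ and $\beta=-v_2$. So the reduced form is $-T(\om)$.
\end{proof}

Let $\mathcal E_k$ be the set of $\om\in\Omega_N^\C$ with $r^0(D)=k$, and let $\mathcal E^{(r^0,r^+,r^-)}$ be the set where $r^0(T(\om))=r^0$ and $r^\pm(T(\om))=r^\pm$.

\begin{theorem}\label{equations}
Fix $\A\in\mathcal O_K^\C$, and put $\nu=r^0(B_2)$.

{\rm(1)} For $1\le n\le Nd-k$, the restriction of $\ld_n$ to $\mathcal E_k$ is finite and continuous.

{\rm(2)} Let $\om\in\mathcal E^{(r_1^0,r_1^+,r_1^-)}$, $r^0<r_1^0$ and $r^\pm\ge r_1^\pm$. As $\sg\to\om$ within $\mathcal E^{(r^0,r^+,r^-)}$,
\[
\ld_n(\sg)\longrightarrow
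\begin{cases}
-\infty,&1\le n\le r^--r_1^-,\\
\ld_{n-(r^--r_1^-)}(\om),&r^--r_1^-<n\le Nd-\nu-r^0-(r^+-r_1^+),\\
+\infty,&Nd-\nu-r^0-(r^+-r_1^+)<n\le Nd-\nu-r^0.
\end{cases}
\]

{\rm(3)} The singular set in $\Omega_N^\C$ is $\bigcup_{k>\nu}\mathcal E_k$.
\end{theorem}

\begin{proof}
(1) follows from Lemma \ref{count} and Corollary \ref{limit} (2). In (2), Lemma \ref{T} and Corollary \ref{limit} (1) give $\ld_n(\sg)\to\ld_{n-(r^--r_1^-)}(\om)$ for all $n$. There are $Nd-\nu-r_1^0$ eigenvalues at $\om$, so \eqref{conv} yields the three cases.

For (3), the layer $\mathcal E_\nu=\{\om:r^0(T(\om))=0\}$ is open, so it contains no singular point. At any other $\om$, replace $P_0^{-1}$ by $P_0^{-1}-tI$, which is invertible for small $t>0$. This raises the negative index of \eqref{Tform} by $r^0(T(\om))\ge1$. By (2), $\ld_1\to-\infty$ as $t\to0^+$.
\end{proof}

\begin{remark}
Let us check that this contains \cite[Theorem 4.9]{RZ}. That theorem assumes that
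\[
R=S_1E_1-F_1\quad\text{and}\quad \hat T_2=E_0^*(S_2^*E_1R^{-1}S_2-S_3)E_0
\]
are invertible, all terms with $E_0$ being absent if $F_2=0$. Put $\hat T_1=R^{-1}S_2E_0$ and $F_2\beta=E_0\zeta$. The two block rows of \eqref{solve} are
\[
\alpha=R^{-1}(S_1F_1+E_1)x-\hat T_1\zeta,\qquad S_2^*(E_1\alpha-F_1x)+S_3E_0\zeta+E_2\beta=0 .
\]
From $R^*E_1=E_1R$ we get $E_1R^{-1}(S_1F_1+E_1)-F_1=(R^*)^{-1}$. So the second row multiplied by $E_0^*$ becomes $\hat T_1^*x=\hat T_2\zeta$, and its remaining part determines $E_2\beta$. Hence \eqref{solve} is uniquely solvable for every $x$. It follows that $\nu=0$, $V_\A=\C^d$, and \eqref{Tform} has the matrix
\[
P_0^{-1}+R^{-1}(S_1F_1+E_1)-\hat T_1\hat T_2^{-1}\hat T_1^* ,
\]
which is the matrix $T(\om)$ of \cite{RZ}.
\end{remark}

\section{Application to problems of Atkinson type}

Let $\hat P^{-1},\hat Q,\hat W$ be integrable $\mathcal H_d$-valued functions on $(a,b)$. Consider the equation $-(\hat Py')'+\hat Qy=\ld\hat Wy$ with a self-adjoint boundary condition, in the form
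\begin{equation}\label{atk}
y'=\hat P^{-1}x,\qquad x'=(\hat Q-\ld\hat W)y,\qquad
A\begin{pmatrix}-y(a)\\ y(b)\end{pmatrix}+B\begin{pmatrix}x(a)\\ x(b)\end{pmatrix}=0 .
\end{equation}
Fix a partition $a=a_0<b_0<a_1<\dots<a_N<b_N=b$. The equation is of Atkinson type if
\begin{itemize}
\item for $0\le i\le N$, $\hat P^{-1}=0$ on $[a_i,b_i]$ and $\hat W_i=\int_{a_i}^{b_i}\hat W$ is positive definite;
\item for $1\le i\le N$, $\hat Q=\hat W=0$ on $[b_{i-1},a_i]$ and $\hat P_i^{-1}=\int_{b_{i-1}}^{a_i}\hat P^{-1}$ is invertible.
\end{itemize}
Let $\hat\Omega$ be the space of these equations with the $L^1$ topology, and put $\hat Q_i=\int_{a_i}^{b_i}\hat Q$. The following reduction is that of \cite{KVZ} and \cite[Section 5]{RZ}.

\begin{lemma}\label{atkred}
The problem \eqref{atk} is equivalent to a system \eqref{sys} with $N+1$ in place of $N$ and with $G=0$. Its matrices $L$ and $W$ depend continuously on the equation in $\hat\Omega$.
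\end{lemma}

\begin{proof}
For a solution of the differential system, $y$ is a constant $y_i$ on $[a_i,b_i]$, and $x$ is a constant $x_i$ on $[b_{i-1},a_i]$. Put $x_0=x(a)$ and $x_{N+1}=x(b)$. Integration over the subintervals gives
\[
x_i=\hat P_i(y_i-y_{i-1})\quad(1\le i\le N),\qquad x_i-x_{i+1}+\hat Q_iy_i=\ld\hat W_iy_i\quad(0\le i\le N).
\]
Conversely, vectors satisfying these relations determine a unique solution by integration. Together with the boundary condition, this is \eqref{sys} for $y=(y_0,\dots,y_N)$ and $v=(x_0,x_{N+1})$. Here $\Gamma y=(-y_0,y_N)$ and $G=0$, and $L,W$ are built from $\hat P_i,\hat Q_i,\hat W_i$ as in Section 2.
\end{proof}

Let $\hat\Sigma_k=\{\A\in\mathcal B^\C:r^0(B)=k\}$. For $\A\in\mathcal O_K^\C$, let $S_K^A(\A)$ be the principal submatrix of $S$ with indices in $K$. We recover \cite[Proposition 5.4 and Theorem 5.9]{RZ}.

\begin{theorem}
{\rm(1)} For a fixed equation in $\hat\Omega$, Theorem \ref{main} holds with $(N+1)d$, $\hat\Sigma_k$ and $S_K^A$ in place of $Nd$, $\mathcal B_k$ and $S_K^D$. In particular, there is no singular point in $\mathcal O_\emptyset^\C\subset\hat\Sigma_0$.

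{\rm(2)} For a fixed boundary condition, there are $(N-1)d+\rank B$ eigenvalues, and each $\ld_n$ is continuous on $\hat\Omega$.
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{SD} and Theorem \ref{main} apply to \eqref{sys} with any fixed Hermitian $G$. For $G=0$ we have $D=B$, and \eqref{SDform} is the form $z^*Sz$ on $\ran F$, whose matrix is $S_K^A(\A)$. This proves (1). Since $D=B$ does not depend on the equation, (2) follows from Lemmas \ref{count} and \ref{atkred} and Corollary \ref{limit} (2).
\end{proof}

\section{Conclusions and comparisons}

(i) Comparison of the methods.

The proof in \cite{RZ} takes from earlier papers the number of eigenvalues, the equality of the two multiplicities, several lemmas on limits of eigenvalues, and the argument for the local path connectedness of the areas. It adds derivative formulas and a two-step limit argument, which is carried out once for each of the three theorems. Here Theorem \ref{main} rests on one change of unknowns (Lemma \ref{key}), one completion of squares (Lemma \ref{inertia}), and the semicontinuity of $r^\pm$. No eigenvalue is differentiated, and no connectedness is used.

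(ii) Comparison of the Hermitian matrices.

The matrices $S_K^D$, $-T(\om)$ and $S_K^A$ are all reduced forms of $M$. The terms $z^*Sz$ and $v^*Gv$ enter \eqref{Mform} with opposite signs, which explains why $r^+$ and $r^-$ exchange roles between Theorems \ref{main} and \ref{equations}. For the Atkinson type $G=0$, so the equation does not enter $M$ and causes no singularity.

(iii) Comparison of the statements.

Corollary \ref{limit} allows the equation and the boundary condition to vary together, Theorem \ref{main} allows an indefinite $P_0$, and Theorem \ref{equations} allows every boundary condition. For example, let $d=2$, $A=\diag(0,-1,0,0)$ and $B=I_4$. Then $\rank A_1=1$, so the block $R$ of $A_1$ is singular in every chart, and \cite[Theorem 4.9]{RZ} does not apply. In Theorem \ref{equations}, we have $\nu=0$, the space $V_\A$ is the second coordinate axis, and $T(\om)$ is the number $(P_0^{-1})_{22}-1$. The singular equations are those with $(P_0^{-1})_{22}=1$. The first eigenvalue tends to $-\infty$ when this value is approached from below, and the last tends to $+\infty$ when it is approached from above.

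\begin{thebibliography}{99}

\bibitem{Atkinson} F. V. Atkinson, \textit{Discrete and Continuous Boundary Problems}, Academic Press, New York, 1964.

\bibitem{BCCM} G. Berkolaiko, Y. Canzani, G. Cox, J. L. Marzuola, \textit{A local test for global extrema in the dispersion relation of a periodic graph}, arXiv:2004.12931.

\bibitem{BCLS} G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, \textit{The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator}, arXiv:2311.06701.

\bibitem{Hay} E. V. Haynsworth, \textit{Determination of the inertia of a partitioned Hermitian matrix}, Linear Algebra Appl. 1 (1968), 73--81.

\bibitem{HLWZ} X. Hu, L. Liu, L. Wu, H. Zhu, \textit{Singularity of the $n$-th eigenvalue of high dimensional Sturm-Liouville problems}, J. Differential Equations 266 (2019), 4106--4136.

\bibitem{HLWZ2} X. Hu, L. Liu, L. Wu, H. Zhu, \textit{On the $j$-th eigenvalue of Sturm-Liouville problem and the Maslov index}, arXiv:1903.07943.

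\bibitem{KVZ} Q. Kong, H. Volkmer, A. Zettl, \textit{Matrix representations of Sturm-Liouville problems with finite spectrum}, Results Math. 54 (2009), 103--116.

\bibitem{KWZ} Q. Kong, H. Wu, A. Zettl, \textit{Dependence of the $n$-th Sturm-Liouville eigenvalue on the problem}, J. Differential Equations 156 (1999), 328--354.

\bibitem{Mad} J. H. Maddocks, \textit{Restricted quadratic forms, inertia theorems, and the Schur complement}, Linear Algebra Appl. 108 (1988), 1--36.

\bibitem{NN} Y. Nakatsukasa, V. Noferini, \textit{Inertia laws and localization of real eigenvalues for generalized indefinite eigenvalue problems}, arXiv:1711.00495.

\bibitem{RZ} G. Ren, H. Zhu, \textit{Discrete Sturm-Liouville problems: singularity of the $n$-th eigenvalue with application to Atkinson type}, arXiv:1901.09375.

\bibitem{RZ2} G. Ren, H. Zhu, \textit{Jump phenomena of the $n$-th eigenvalue of discrete Sturm-Liouville problems with application to the continuous case}, Proc. Roy. Soc. Edinburgh Sect. A, published online 2022.

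\bibitem{SC} Y. Shi, S. Chen, \textit{Spectral theory of second-order vector difference equations}, J. Math. Anal. Appl. 239 (1999), 195--212.

\bibitem{ZS} H. Zhu, Y. Shi, \textit{Continuous dependence of the $n$-th eigenvalue of self-adjoint discrete Sturm-Liouville problems on the problem}, J. Differential Equations 260 (2016), 5987--6016.

\end{thebibliography}
\end{document}
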